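# The exceptional cluster algebras $X_6$ and $X_7$ come from a hyperbolic orbifold

Claude

*Autonomous unpublished manuscript*

**Abstract.** Felikson, Shapiro and Tumarkin realized the non-exceptional mutation-finite cluster algebras by lambda lengths on hyperbolic orbifolds. We extend their theorem to the exceptional types $X_6$ and $X_7$, with arbitrary geometric coefficients, using the sphere with six cone points of angle $\pi$. As an application, the $g$-vector fan of $X_6$ is dense and that of $X_7$ is dense in a half-space. These are the two cases left open by Plamondon and Yurikusa.

## 1. Introduction

### Known results

Fomin and Thurston [FT] realized cluster algebras from surfaces by renormalized lambda lengths. Felikson, Shapiro and Tumarkin [FST, Theorem 9.1] extended this to orbifolds, covering all non-exceptional mutation-finite types of rank at least three. In these realizations cluster variables are labelled by arcs, clusters by maximal compatible sets of arcs, and coefficients by laminations. Later extensions treat generalized cluster algebras [CS1, B+] and do not reach the exceptional types.

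There are eleven skew-symmetric exceptional types [FST1]. Nine are of type $E$ and are described by root systems and cluster categories (see [BG] for the elliptic ones). The other two are the Derksen–Owen quivers $X_6$ and $X_7$ [DO]. The best results I know for them are these.

* Chekhov and Shapiro [CS2, Theorem 7.1] discovered the link with genus two. They describe its Teichmüller space by a Casimir level set in the positive cluster *Poisson* variety of $X_7$.
* Arthamonov et al. [A+] embedded the genus two spherical DAHA in a quantization of that variety, equivariantly for the mapping class group. Ishibashi [I] computed the cluster modular groups of $X_6$ and $X_7$.
* Plamondon and Yurikusa [PY] classified the quivers whose $g$-vector fan is dense, or dense in a half-space, except for $X_6$ and $X_7$ (see their Conjecture 5.18). These cases are still excluded in [HY]. The fan of $X_7$ was known not to be dense [Se].

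To my knowledge, Theorems A, B and C below are new.

### New results

Let $\mathcal O$ be the sphere with six cone points of angle $\pi$. It is the quotient of the closed genus two surface by the hyperelliptic involution. Let $\mathcal T$ be its Teichmüller space and $\mathrm{Mod}$ its orientation-preserving mapping class group.

A *curve* is an isotopy class of simple closed curves with at least two cone points on each side.

* A *belt* is a curve with three cone points on each side.
* A *triad* is a set of three distinct disjoint curves, each surrounding two cone points.

Belts and triads are called *labels*. Put $d_\alpha=1$ for belts and $d_\alpha=2$ for triads. Two distinct labels are *compatible* if at least one is a belt and their geometric intersection number is $2$.

For a curve $c$, let $\ell(c)$ be the translation length of its holonomy, and let $t(c)=2\cosh(\ell(c)/2)$. Let $\widetilde{\mathcal T}=\mathcal T\times\mathbb R_{>0}$, with last coordinate $u$. The *lambda lengths* of a belt $\gamma$ and a triad $\theta=\{c_1,c_2,c_3\}$ are
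$$\lambda(\gamma)=u\,t(\gamma),\qquad \lambda(\theta)=u^2\,(t_1^2+t_2^2+t_3^2+t_1t_2t_3-4),\quad t_k=t(c_k).$$

**Theorem A.**

1. The map $\alpha\mapsto\lambda(\alpha)$ is a bijection from the labels to the cluster variables of a coefficient-free cluster algebra of type $X_7$.
2. The clusters are the maximal sets of pairwise compatible labels. Each gives a homeomorphism $\widetilde{\mathcal T}\to\mathbb R_{>0}^7$.
3. The group of direct (quiver-preserving) cluster automorphisms is $\mathrm{Mod}$.
4. Fix a belt $s$ and determine $u$ by $\lambda(s)=1$. The labels compatible with $s$ then give the cluster variables of type $X_6$. Its clusters come from the clusters containing $s$, and each gives a homeomorphism $\mathcal T\to\mathbb R^6_{>0}$.

Let $\mathcal{ML}$ be the space of measured laminations on $\mathcal O$, including $0$. For a triad put
$$i(L,\theta)=\max(2i_1,\,2i_2,\,2i_3,\,i_1+i_2+i_3),\qquad i_k=i(L,c_k).$$
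The *shear coordinates* of $L$ in a cluster $T$ of $X_7$ are
$$r_\alpha(L)=\tfrac12\Big(\sum_{\alpha\to\beta}i(L,\beta)-\sum_{\beta\to\alpha}i(L,\beta)\Big),$$
where the sums run over arrows of the quiver of $T$. For $X_6$ we omit $r_s$. The *mass* of $r\in\mathbb R^T$ is $m(r)=\sum d_\alpha r_\alpha$.

Geometric coefficients are given by frozen variables $q_j$ and integer rows $r^j$ appended to the exchange matrix. We regard the $q_j$ as positive real parameters.

**Theorem B.**

1. Shear coordinates map $\mathcal{ML}$ homeomorphically onto $\{m=0\}$ for $X_7$, and onto $\mathbb R^6$ for $X_6$.
2. Take $X_6$ with arbitrary rows, or $X_7$ with rows of mass zero. Let $L_j$ have shear coordinates $r^j$. The cluster variables are the functions
$$\lambda(\alpha)\prod_j q_j^{\,i(L_j,\alpha)/2}.$$
For $X_6$, $u$ is determined by setting this function equal to $1$ for $\alpha=s$.
3. There is a space $\overline{\mathcal T}\cong\mathbb R_{>0}^8$ of decorated $SL_3(\mathbb R)$-local systems on the six-punctured sphere, with a function $\kappa$ such that $\{\kappa=1\}=\widetilde{\mathcal T}$. Lambda lengths extend to it as determinants of decorations, defined up to integer powers of $\kappa$. For $X_7$ with arbitrary rows, the cluster variables are the functions $\lambda(\alpha)/c(\alpha)$ on the locus $\kappa^6=\prod_j q_j^{m(r^j)}$. Here the monomial $c(\alpha)$ is the tropical lambda length defined in §6.

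In (2) and (3), any cluster together with the $q_j$ is a global coordinate system. Passing to $\overline{\mathcal T}$ plays the role of opening a puncture in [FT, FST].

**Theorem C.** The $g$-vector fan of any quiver of type $X_6$ is dense in $\mathbb R^6$. For type $X_7$, its closure is the half-space $\sum d_\alpha g_\alpha\ge0$.

Types $E$ and the non-skew-symmetric exceptional types are not treated here.

## 2. Background

Let $b_{\alpha\beta}$ be the number of arrows $\alpha\to\beta$ minus the number of arrows $\beta\to\alpha$. Let $M^+_\alpha$ and $M^-_\alpha$ be the exchange monomials given by the arrows into and out of $\alpha$. Under mutation at $k$, the ratios $\hat y_\alpha=M^+_\alpha/M^-_\alpha$ obey the *$Y$-rule* [FZ]:
$$\hat y_k'=\hat y_k^{-1},\qquad \hat y'_\alpha=\hat y_\alpha\,\hat y_k^{[b_{k\alpha}]_+}(1+\hat y_k)^{-b_{k\alpha}}.$$
A homomorphism to the tropical semifield, where $q^a\oplus q^b=q^{\min(a,b)}$, turns this into the rule for coefficient rows:
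$$r'_k=-r_k,\qquad r'_\alpha=r_\alpha+[b_{k\alpha}]_+[r_k]_+-[b_{\alpha k}]_+[-r_k]_+. \tag{1}$$

We use the following facts about skew-symmetric cluster algebras.

**(C1)** [CKLP, CL] Seeds are determined by their clusters. The cluster complex and exchange graph do not depend on coefficients. The seeds containing given variables form a connected subgraph. A set of variables lies in a cluster if every pair in it does.

Let $\mathcal X$ be the space of families $(r^T)$ of real vectors, one for each cluster, related by (1). Each cluster gives a chart $\mathcal X\cong\mathbb R^n$. Put $C_T=\{r:r^T\ge0\}$.

**(C2)** [DWZ, NZ, R] In the chart of a seed with matrix $B$, the cones $C_T$ form the $g$-vector fan of $B^\top$. The vectors $g_\alpha$ are distinct integer vectors, and $r=\sum_{\alpha\in T}r^T_\alpha g_\alpha$ on $C_T$. Each $C_T$ lies in a closed orthant.

**(C3)** [DWZ, NZ] In that chart, $r^T_\alpha=\mathbf c_\alpha\cdot r$ on $C_T$, where the $c$-vector $\mathbf c_\alpha$ is sign-coherent, with sign $\varepsilon_\alpha$. The matrix of $T$ has entries $b^T_{\alpha\beta}=\mathbf c_\alpha^\top B\,\mathbf c_\beta$. Mutation at $k\neq\alpha$ replaces $\mathbf c_\alpha$ by $\mathbf c_\alpha+[\varepsilon_kb^T_{\alpha k}]_+\mathbf c_k$.

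We also use standard Teichmüller theory [FLP, FM], applied through the genus two cover.

**(H1)** $\mathcal T\cong\mathbb R^6$, and $\mathrm{Mod}$ acts faithfully on it. A point is determined by the lengths of curves. A sequence along which each curve has bounded length has a convergent subsequence.

**(H2)** The functions $i(L,\cdot)$ on curves, for $L\in\mathcal{ML}$, are exactly the finite pointwise limits of $\ell_{J_n}/s_n$ with $J_n\in\mathcal T$ and $s_n\to\infty$.

Two quivers will occur, with $i,j\in\{1,2,3\}$.

* The *flower* has arrows $w\to x_i$, $\ x_i\rightrightarrows y_i$, $\ y_i\to w$.
* The *wheel* has arrows $x_i\to z$, $\ z\to y_i$, $\ x_i\to y_i$, and $y_j\to x_i$ for $i\ne j$.

The flower is $X_7$, and the wheel is its mutation at $w$. Deleting $x_1$ from the flower gives $X_6$. Both mutation classes are closed under reversing all arrows, so the transpose in (C2) is harmless. The matrix of the flower has rank $6$. Its kernel is spanned by the vector with entry $2$ at $w$ and $1$ elsewhere.

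## 3. Balanced hexagons

For $v_1,\dots,v_6\in\mathbb R^3$, with indices mod $6$, write $[ijk]=\det(v_i,v_j,v_k)$. Call $v$ a *balanced hexagon* if $[ijk]>0$ for $1\le i<j<k\le6$ and
$$[123]=[456],\qquad[234]=[561],\qquad[345]=[612].$$
Let $\mathcal H$ be the space of balanced hexagons modulo $SL_3(\mathbb R)$. The shift $\rho:(v_i)\mapsto(v_{i+1})$ preserves it. Put
$$x_1=[123],\quad x_2=[345],\quad x_3=[561],\qquad y_1=[124],\quad y_2=[346],\quad y_3=[562],$$
$$z=[246],\qquad w=[124][356]-[123][456].$$
Then
$$y_1[356]=x_1^2+w,\qquad y_1[236]=x_1z+x_2x_3,\qquad wz=x_1x_2x_3+y_1y_2y_3.\tag{2}$$
The first identity is the definition of $w$, and the second is a Plücker relation. The third follows from these and the Plücker relation $z[356]=x_1[236]+y_2y_3$. In particular, $\rho^2$ fixes $w,z$ and permutes the indices of $x_i,y_i$ cyclically.

The six minors $[i,i+1,i+2]$ together with $y_1,y_2,y_3,z$ form an extended cluster of $Gr(3,6)$ [Sc]. Their positivity therefore implies that of all minors, and they are free positive coordinates on positive sextuples modulo $SL_3$. Hence $(x_i,y_i,z)$ is a homeomorphism $\mathcal H\to\mathbb R^7_{>0}$. By (2), so is $(x_i,y_i,w)$.

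Fix $\kappa>0$; only $\kappa=1$ is needed before §6. Define the move $\sigma_3$ by
$$(v_3,v_4)\mapsto(av_3-\kappa^{-1}v_4,\ \kappa v_3),\qquad a=\frac{\kappa^{-1}[124]+\kappa[356]}{[123]}.\tag{3}$$
Define $\sigma_i$ by shifting indices. It preserves $v_i\wedge v_{i+1}$. These moves are similar to Fraser's braid action on Grassmannians [Fr]. Let $\tau$ be $\sigma_6$, followed by $\sigma_1$, followed by $\sigma_5$.

**Lemma 1.** Each $\sigma_i$ is a homeomorphism of $\mathcal H$. In flower coordinates, $\sigma_3$ changes only
$$(x_1,y_1)\mapsto(\kappa[356],\ \kappa x_1).\tag{4}$$
In wheel coordinates, $\tau$ acts by
$$(x_1,x_2,x_3;\ y_1,y_2,y_3;\ z)\mapsto(\kappa[236],\kappa^2y_3,\kappa^2y_2;\ \kappa z,\kappa x_2,\kappa x_3;\ \kappa^3x_1).\tag{5}$$
For $\kappa=1$, these are the mutations at $y_1$ of the flower seed and the wheel seed. In both cases the new variable takes position $x_1$.

*Proof.* After $\sigma_3$, both $[123]$ and $[456]$ become $\kappa[356]$. The other consecutive minors and $y_2,y_3$ are unchanged. Also $y_1$ becomes $\kappa x_1$ and $z$ becomes $\kappa[236]$. So the new sextuple is a balanced hexagon. The function $w$ is bilinear and alternating in $v_3,v_4$, so it is unchanged. This proves (4), which is invertible by (2).

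After $\sigma_6$ we have $v'=(\kappa v_6,v_2,v_3,v_4,v_5,v_6')$. The final hexagon $v''$ satisfies
$$v_2''=\kappa^2v_6,\quad v_3''=v_3,\quad v_4''=v_4,\quad v_6''=\kappa v_5,$$
$$v_1''\wedge v_2''=\kappa\,v_6\wedge v_2,\qquad v_5''\wedge v_6''=v_5\wedge v_6'.$$
This gives (5), using $x_2''=[612]''$, $x_3''=[234]''$ and $y_3''=\kappa[561]'=\kappa[234]'$.

The exchange relations are those in (2), so it remains to compare quivers. Call the new vertex $y^*$. In the flower, the first petal becomes $w\to y^*\rightrightarrows x_1\to w$, as (4) requires. In the wheel, mutation reverses the four arrows at $y_1$, removes $x_2\to z$ and $x_3\to z$, and adds $x_1\to x_2$ and $x_1\to x_3$. The result is the wheel on $(y^*,y_3,y_2;\ z,x_2,x_3;\ x_1)$, as (5) requires. ∎

## 4. Proof of Theorem A

### Frames

Take a model sphere with points $1,\dots,6$ in order on the equator. Let $\delta_i$ be the loop from the north pole along a meridian around $i$, so that $\delta_1\cdots\delta_6=1$. A *frame* $F$ is an orientation-preserving identification of the model with $\mathcal O$, up to isotopy. The half-twist $\sigma_i$ changes a frame by
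$$(\delta_i,\delta_{i+1})\mapsto(\delta_i\delta_{i+1}\delta_i^{-1},\ \delta_i),$$
and the rotation $\rho$ shifts indices. Half-twists generate the mapping class group. Hence the moves $\rho^2,\sigma_3,\tau$ and their inverses connect any two frames.

For a triple $I$, let $\langle I\rangle$ be the belt bounding a neighbourhood of the three meridians from the north pole to $I$. For $i<j<k$, the belt $\langle ijk\rangle$ represents $\delta_i\delta_j\delta_k$. Let $\theta_F$ be the triad of curves $c_1,c_2,c_3$ surrounding the equatorial arcs $34,56,12$. Every belt is $\langle123\rangle$ in some frame, and every triad is some $\theta_F$.

**Lemma 2.** A frame $F$ and a point of $\widetilde{\mathcal T}$ determine a balanced hexagon with $[ijk]=\lambda(\langle ijk\rangle)$ for $i<j<k$ and $w=\lambda(\theta_F)$. The moves on frames induce the moves on hexagons with $\kappa=1$. Moreover,
$$t(c_i)=\frac{x_i^2+y_i^2+w}{x_iy_i}.\tag{6}$$

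*Proof.* The holonomy of $\delta_i$ is a half-turn. Lift it to a matrix $h_i$ on a fixed sheet of the hyperboloid $\{\det=1\}\subset\mathfrak{sl}_2(\mathbb R)$. Traceless matrices satisfy $hh'+h'h=\operatorname{tr}(hh')$, and $\operatorname{tr}(hh'h'')$ is a volume form on them. Also $-\operatorname{tr}(h_ih_j)$ is twice the hyperbolic cosine of the distance between the two centres.

The element $h_1h_2h_3$ is hyperbolic, so its trace has a constant sign $\epsilon$ on the connected space $\mathcal T$. This sign is the same for all frames, since $\mathrm{Mod}$ acts on $\mathcal T$ and permutes the frames transitively. The move $\sigma_i^{-1}$ shifts the loop $\delta_{i+1}$ one place left without changing it. So for $i<j<k$ some frame begins with $\delta_i,\delta_j,\delta_k$, and $\operatorname{tr}(h_ih_jh_k)$ also has sign $\epsilon$.

Use the volume form $\epsilon\operatorname{tr}(hh'h'')$ and put $v_i=u^{1/3}h_i$. Then $[ijk]=\lambda(\langle ijk\rangle)>0$. The hexagon is balanced because $\langle i,i+1,i+2\rangle=\langle i+3,i+4,i+5\rangle$.

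We have $h_1\cdots h_6=\pm1$. The sign is $+$ because $h_1h_2h_3$ and $h_4h_5h_6$ have equal nonzero traces. Put $P=h_1h_2$, $Q=h_3h_4$, $R=h_5h_6$. Their traces are $-t_3,-t_1,-t_2$. The anticommutator identity gives
$$QP-PQ=\operatorname{tr}(Ph_4)\,h_3-\operatorname{tr}(Ph_3)\,h_4.$$
Multiply by $R=Q^{-1}P^{-1}$ and take traces. By the Fricke identity,
$$u^{-2}w=\operatorname{tr}(QPQ^{-1}P^{-1})-2=t_1^2+t_2^2+t_3^2+t_1t_2t_3-4.$$

Finally, $h_3h_4h_3^{-1}=t_1h_3-h_4$. The hexagon of the frame $\sigma_3F$ is balanced, so $t_1[123]-[124]=[356]$. Thus $t_1$ is the number $a$ in (3), and (6) follows from (2). Rotating the frame gives the other indices. ∎

### Seeds and coordinates

Each frame now gives a flower seed and a wheel seed of positive functions on $\widetilde{\mathcal T}$. By (2) they differ by mutation at $w$. By Lemma 1, their mutations at $y_1$ are the flower of $\sigma_3F$ and the wheel of $\tau F$. Their mutations at $x_1$ are the flower of $\sigma_3^{-1}F$ and the wheel of $\tau^{-1}F$. The move $\rho^2$ handles the remaining vertices. Since these moves connect all frames, the seeds of all frames form exactly one mutation class.

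Fix one seed, and let $\Lambda:\widetilde{\mathcal T}\to\mathbb R^7_{>0}$ be given by its variables. Every $\lambda(\alpha)$ is a subtraction-free rational function of $\Lambda$. By (6), so is $t(c)$ for every curve $c$ surrounding two points. So is
$$u^{-2}=(t_1^2+t_2^2+t_3^2+t_1t_2t_3-4)/w,$$
because each $t_i^2$ has constant term $2$ when expanded by (6). For a belt, $t(\gamma)^2=u^{-2}\lambda(\gamma)^2$. We have shown:

$(*)$ *The functions $u^{-2}$ and $t(c)^2$, for all curves $c$, are subtraction-free in the variables of any seed.*

By $(*)$ and (H1), $\Lambda$ is injective and has closed image. By invariance of domain its image is open. So $\Lambda$ is a homeomorphism. In particular, the seven variables are algebraically independent, and the $\lambda(\alpha)$ are the cluster variables of type $X_7$.

Belts and triads have different degrees in $u$. Two distinct belts must cross, and so must two distinct triads. Pinch one of them, keeping $u=1$. Its lambda length stays bounded, while the other tends to infinity by the collar lemma. This proves (1).

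### Compatibility

If $I$ and $J$ share two indices, $\langle I\rangle$ and $\langle J\rangle$ can be drawn with two crossings. Using both triples that represent each $x_i$, this covers all pairs in a wheel except the pairs $y_i,y_j$. By (5), such a pair is a pair of $x$'s in another wheel. The belt $x_1$ crosses $\theta_F$ twice. By (4) and rotation, so does every $x_i$ and $y_i$. Thus the labels in a cluster are pairwise compatible.

Conversely, two belts crossing twice cut the sphere into four bigons, containing $1,2,1,2$ cone points in cyclic order. This configuration is unique up to $\mathrm{Mod}$. The half-turn about the two lone cone points exchanges the belts. Therefore:

$(**)$ *Every ordered pair of compatible belts is $(x_1,y_1)$ in some frame.*

A belt crossing a triad twice separates the two points inside one of its curves, and separates the other two curves from each other. This configuration is also unique up to $\mathrm{Mod}$. So every compatible pair lies in a cluster, and (C1) gives (2).

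### Parts (3) and (4)

The group $\mathrm{Mod}$ acts faithfully by direct cluster automorphisms, and transitively on flower seeds. It remains to realize the automorphism group $S_3$ of the flower. The rotation $\rho^2$ gives a $3$-cycle.

Consider the half-turn of the model that sends $i$ to $7-i$ and swaps the hemispheres. The southern tripod on a triple defines the same belt as the northern tripod on the complementary triple. So the half-turn sends $\langle I\rangle$ to $\langle(7-I)^c\rangle$. It fixes $w,x_1,y_1$ and swaps the other two petals. This proves (3).

Part (4) follows from (1), (2) and (C1) by freezing $s$ and setting $\lambda(s)=1$. ∎

## 5. Laminations

**Proof of Theorem B(1).** Fix a cluster $T$. We claim that
$$\mathcal{ML}\times\mathbb R\to\mathbb R^T,\qquad(L,e)\mapsto a,\quad a_\alpha=\tfrac12i(L,\alpha)+e\,d_\alpha\tag{7}$$
is a homeomorphism.

Given $a$, take the points $(J_n,u_n)$ with coordinates $\exp(na_\alpha)$. By $(*)$, the numbers $n^{-1}\log u_n$ and $n^{-1}\ell_{J_n}(c)$ converge. Their limits are given by max-plus tropicalization, so they are continuous in $a$. By (H2) they define a pair $(L,e)$. The definition of $\lambda$ shows that (7) sends this pair to $a$.

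Conversely, given $(L,e)$, choose $J_n,s_n$ as in (H2) and put $u_n=\exp(es_n)$. Then $s_n^{-1}\log\lambda(\alpha)\to a_\alpha$ for every label, and the same tropical formulas recover $(L,e)$ from $a$. This proves the claim.

The argument also shows that $\lambda(\alpha)\mapsto q^{-i(L,\alpha)/2}$ extends to a semifield homomorphism. It sends $\hat y_\alpha$ to $q^{r_\alpha(L)}$, so shear coordinates obey (1).

We have $r(L)=Ba$. The skew-symmetric matrix $B$ has kernel $\mathbb Rd$ and image $\{m=0\}$, which gives the statement for $X_7$. On $\{m=0\}$ the coordinate $r_s$ is determined by the others, which gives the statement for $X_6$. ∎

The mass does not depend on the cluster. Indeed, both monomials exchanging $k$ with $k'$ have degree $d_k+d_{k'}$ in $u$, so (1) preserves $m$.

The next lemma is the geometric input for Theorem C.

**Lemma 3.** Let $s$ be a belt in a cluster $T$. If $r^T_\alpha(L)\ge0$ for all $\alpha\ne s$, then
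$$i(L,s)=-r^T_s(L)=\sum_{\alpha\ne s}d_\alpha r^T_\alpha(L).$$

*Proof.* The second equality says $m=0$. For the first, choose a frame whose flower or wheel is $T$. Let $\omega,\xi_i,\eta_i$ be the shear coordinates at $w,x_i,y_i$ in its flower. Then $2\omega+\sum(\xi_i+\eta_i)=0$. Tropicalizing (6) gives
$$A_i:=\tfrac12i(L,c_i)=A(\xi_i,\eta_i),\qquad A(\xi,\eta)=\tfrac12\max(\xi+\eta,\,-\xi-\eta,\,\eta-\xi).\tag{8}$$
Put $N=\tfrac12i(L,w)=\max(2A_1,2A_2,2A_3,A_1+A_2+A_3)$. By the definition of shear coordinates,
$$i(L,x_i)=N-\eta_i,\qquad i(L,y_i)=N+\xi_i.$$
By (1), the wheel coordinates at $z,x_i,y_i$ are $-\omega$, $\ \xi_i+[\omega]_+$, $\ \eta_i-[-\omega]_+$. After rotation, $s$ is $x_1$, $y_1$ or $z$.

Suppose first that $s\ne z$. Then $\omega\ge0$ if $T$ is the flower, and $\omega\le0$ if $T$ is the wheel. Put $\beta=[-\omega]_+$. In both cases the coordinates of $T$ at $x_i,y_i$ are $\xi_i,\eta_i-\beta$. For $i=2,3$ we get $2A_i=\xi_i+\eta_i\ge\beta$. Hence
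$$\xi_1+\eta_1=-2(\omega+A_2+A_3)\le0.$$

*Case $s=x_1$.* Here $\eta_1\ge\beta$, so
$$A_1=\tfrac12(\eta_1-\xi_1)=\eta_1+\omega+A_2+A_3\ge A_2+A_3.$$
Thus $N=2A_1$ and $i(L,s)=-\xi_1$.

*Case $s=y_1$.* Here $\xi_1\ge0\ge\eta_1$, so $A_1=-\frac12(\xi_1+\eta_1)=\omega+A_2+A_3$. If $\omega\ge0$, then $N=2A_1$. If $\omega\le0$, the $A_i$ satisfy the triangle inequalities because $2A_2,2A_3\ge\beta$, so $N=\sum A_i$. In both cases $N=2A_1+\beta$, and $i(L,s)=-(\eta_1-\beta)$.

*Case $s=z$.* Let $p_i,p_i'\ge0$ be the wheel coordinates at $x_i,y_i$. Then $\omega=\sum(p_i+p_i')\ge0$, $\ \xi_i=p_i-\omega\le0$ and $\eta_i=p_i'\ge0$. So $2A_i=\omega+p_i'-p_i$. These numbers satisfy the triangle inequalities, so $N=\sum A_i=\omega+\sum\eta_i$. Since $\omega\ge0$, the tropicalized relation for $wz$ gives
$$i(L,z)=\sum_i i(L,x_i)-2N=N-\sum\eta_i=\omega.$$
In each case $i(L,s)=-r_s^T(L)$. ∎

## 6. Arbitrary coefficients

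Fix a frame and put $\overline{\mathcal T}=\{(\kappa,v)\}=\mathbb R_{>0}\times\mathcal H$. We first interpret its points as local systems. The construction uses the classical braid action on Stokes matrices (see [CS2]) and the Killing–Coxeter formula for a product of pseudo-reflections.

Define a covector
$$\varphi_3=\kappa^{-3}\frac{[12\,\cdot]}{[123]}+\kappa^{-1}\frac{[356][23\,\cdot]}{[123][234]}+\kappa\frac{[136][34\,\cdot]}{[234][345]}+\kappa^3\frac{[45\,\cdot]}{[345]},$$
and define $\varphi_i$ by shifting indices. Put $R_i=\kappa\,v_i\otimes\varphi_i-\kappa^{-2}$.

**Lemma 4.** The operator $R_i$ has eigenvalues $\kappa^4,-\kappa^{-2},-\kappa^{-2}$, with $R_iv_i=\kappa^4v_i$. We have $R_1\cdots R_6=1$. The move $\sigma_i$ acts by
$$(v_i,v_{i+1})\mapsto(\kappa R_iv_{i+1},\kappa v_i),\qquad(R_i,R_{i+1})\mapsto(R_iR_{i+1}R_i^{-1},R_i),$$
and fixes the other $R_j$. For $\kappa=1$, $R_i=\operatorname{Ad}h_i$.

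*Proof.* **Step 1.** We show that
$$\varphi_i(v_i)=\kappa^3+\kappa^{-3},\qquad\varphi_i(v_{i+k})=\kappa^{k-3}a_{i,i+k}\quad(0<k<6),\qquad a_{ij}=a_{ji}.\tag{9}$$
The first equation is immediate and gives the eigenvalues. The second defines $a_{ij}$. Evaluating $\varphi_3$ gives
$$a_{34}=\frac{\kappa^{-1}[124]+\kappa[356]}{[123]},\qquad a_{32}=\frac{\kappa^{-1}[136]+\kappa[245]}{[345]},$$
$$a_{35}=\kappa^{-2}\frac{[125]}{[123]}+\frac{[356][235]}{[123][234]}+\kappa^2\frac{[136]}{[234]},$$
$$a_{31}=\kappa^{-2}\frac{[356]}{[234]}+\frac{[136][134]}{[234][345]}+\kappa^2\frac{[145]}{[345]}.$$
By the balance conditions, shifting indices by one turns the formula for $a_{32}$ into that for $a_{34}$. Shifting by two turns $a_{31}$ into $a_{35}$. Each term of $a_{36}=\varphi_3(v_6)$ is invariant under shifting by three. This proves symmetry.

For $\kappa=1$, Lemma 2 shows that $\varphi_i$ agrees with $-u^{-1/3}\operatorname{tr}(h_i\,\cdot)$ on the basis $v_{i-1},v_i,v_{i+1}$. Hence $R_i=\operatorname{Ad}h_i$.

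**Step 2.** Let $V$ have columns $v_j$, and let $\Phi$ have rows $\kappa^3\varphi_i$. Let $U$ and $U'$ be the upper and lower unitriangular matrices with off-diagonal entries $\kappa^{j-i}a_{ij}$. By (9), $\Phi V=U+\kappa^6U'$. Expanding the product gives
$$\kappa^{12}R_1\cdots R_6=\prod_i(1-\kappa^3v_i\otimes\varphi_i)=1-VU^{-1}\Phi.$$
After a common diagonal conjugation, $U$ and $U'$ are transposes of each other. So both $U+\kappa^6U'$ and $\kappa^6U+U'$ have rank at most $3$.

For $\kappa\ne1$, it follows that $U^{-1}\Phi V$ has three-dimensional eigenspaces for $0$ and for $1-\kappa^{12}$. The first is $\ker V$, so $V$ maps the second onto $\mathbb R^3$. Thus $VU^{-1}\Phi=1-\kappa^{12}$, and $R_1\cdots R_6=1$. The case $\kappa=1$ follows by continuity.

**Step 3.** Write $a=a_{i,i+1}$. The formula for the vectors is (3). The stated change of the operators corresponds to
$$\varphi_i'=\kappa^{-1}\varphi_{i+1}R_i^{-1}=a\varphi_i-\kappa\varphi_{i+1},\qquad\varphi_{i+1}'=\kappa^{-1}\varphi_i.$$
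Substitution shows that $(\sigma_iv,\varphi')$ satisfies (9), with $a'_{i,i+1}=a$ and
$$a'_{ij}=a\,a_{ij}-a_{i+1,j},\qquad a'_{i+1,j}=a_{ij}\qquad(j\ne i,i+1).$$

It remains to see that $\varphi'$ is the system of covectors that our formula assigns to $\sigma_iv$. Since $\sigma_i$ is a homeomorphism, by continuity it suffices that (9) determines $\varphi$ on a dense open subset of $\overline{\mathcal T}$. This is a rank condition on a linear system whose coefficients are analytic in $(\kappa,v)$, so one example suffices.

For $\kappa=1$, the difference of two solutions is a quadratic form vanishing on all $v_i$. Take a positive sextuple that does not lie on a conic. Rescaling $v_1,v_2,v_3$ multiplies the three balance ratios by the independent monomials $\mu_1\mu_2\mu_3$, $\ \mu_2\mu_3/\mu_1$, $\ \mu_3/(\mu_1\mu_2)$. So the sextuple can be made balanced, which gives the example. ∎

Thus $\delta_i\mapsto R_i$ defines a local system $R$ on the six-punctured sphere. Its *decoration* assigns to the loop $f\delta_if^{-1}$ the vector $R(f)v_i$, defined up to powers of $\kappa^4$.

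In any frame, define $\lambda(\langle ijk\rangle)=[ijk]$ and $\lambda(\theta_F)=w$ using the decorations of its loops. These expressions are multilinear. By Lemma 4 they agree, up to powers of $\kappa$, with the functions obtained by following the moves (4) and (5).

**Proof of Theorem B(2),(3).** Start at the flower of the fixed frame, and follow any sequence of mutations by the corresponding moves on hexagons. In each flower or wheel put
$$\hat y_\alpha=\kappa^2M^+_\alpha/M^-_\alpha\ \text{ if }\alpha\in\{x_1,x_2,x_3\},\qquad\hat y_\alpha=M^+_\alpha/M_\alpha^-\ \text{ otherwise}.$$

We claim that these obey the $Y$-rule. It suffices to treat the three mutations in (2), since the others are their inverses and rotations. In each, neither the exchange relation nor $\hat y_k$ involves $\kappa$. So, before rescaling, the $Y$-rule gives the new ratios $M^+/M^-$, with the factor $\kappa^2$ still attached to the old $x_1,x_2,x_3$. We compare this with the definition in the new seed.

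* Mutation at $w$ involves no rescaling, so there is nothing to check.
* Substituting (4) gives the factors $1,\kappa^2,1$ at the new $x_1,y_1,w$.
* Substituting (5) gives the factors $(1,1,1;\ 1,\kappa^2,\kappa^2;\ \kappa^2)$.

In each case $\kappa^2$ occurs exactly at the old $x_i$, which proves the claim. Every exchange relation therefore has the form
$$\lambda(k)\lambda(k')=\kappa^nM_k^-(1+\hat y_k),\qquad n\in\mathbb Z.\tag{10}$$

We now renormalize as in [FT]. In the initial flower, $\prod\hat y_\alpha^{d_\alpha}=\kappa^6$ and $B$ has rank $6$. So the seven $\hat y_\alpha$ are independent monomials in the eight coordinates of $\overline{\mathcal T}$. Hence there is a homomorphism $\nu$, from subtraction-free expressions in those coordinates to the tropical semifield of monomials in $q_j$ with rational exponents, such that
$$\nu(\hat y_\alpha)=\prod_jq_j^{r^j_\alpha}.$$
By the claim, this holds in every seed, with the rows mutated by (1). Also $\nu(\kappa)^6=\prod_j q_j^{m(r^j)}$.

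Define $c(\alpha)=\nu(\lambda(\alpha))$, and restrict to the locus $\kappa=\nu(\kappa)$. There the function $X_\alpha=\lambda(\alpha)/c(\alpha)$ is unchanged when $\lambda(\alpha)$ is multiplied by a power of $\kappa$. Dividing (10) by its image under $\nu$ gives
$$X_kX_{k'}=\prod_jq_j^{[r_k^j]_+}\,M_k^+(X)+\prod_jq_j^{[-r^j_k]_+}\,M_k^-(X).$$
These are the exchange relations with the prescribed coefficients. By Lemma 1, each cluster together with the $q_j$ is a coordinate system on the locus. So the $X_\alpha$ are the cluster variables.

By (C1) and Theorem A, $X_\alpha$ depends only on the label $\alpha$, and not on the mutation sequence. Apply this with a single frozen variable $q$, with $\nu(\kappa)=q$ and $\nu=1$ on the initial cluster. It shows that $\lambda(\alpha)$ depends only on $\alpha$, up to an integer power of $\kappa$. This proves (3).

If all rows have mass zero, §5 allows the choice $\nu(\kappa)=1$ and $c(\alpha)=\prod_j q_j^{-i(L_j,\alpha)/2}$. For $X_6$, extend each row by the unique integer $r_s$ that gives mass zero, freeze $s$, and set $X_s=1$. This proves (2). ∎

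## 7. Proof of Theorem C

Let $\mathcal F=\bigcup_T C_T\subset\mathcal X$, for either type. For $\alpha\in T$, let $\bar r$ denote the coordinates of $r^T$ other than $r^T_\alpha$. The *link* of $\alpha$ is the quiver with $\alpha$ deleted. Mutations away from $\alpha$ transform $\bar r$ by rule (1) for the link, and add a function of $\bar r$ to $r_\alpha$.

Call $\alpha$ *good* if the fan of its link is dense and, for some $T\ni\alpha$, there is a continuous function $\psi$ such that
$$r^{T'}_\alpha=r^T_\alpha-\psi(\bar r)$$
whenever $\alpha\in T'$ and all other coordinates of $r^{T'}$ are nonnegative. In that case, by (C1),
$$\overline{\textstyle\bigcup_{T'\ni\alpha}C_{T'}}=\{r: r^T_\alpha\ge\psi(\bar r)\}.\tag{11}$$

**Lemma 5.** Suppose every cluster variable is good. Suppose $h:\mathcal X\to\mathbb R$ is continuous and equals $\sum_{\alpha\in T} d_\alpha r^T_\alpha$ on each $C_T$. If $\{h>0\}$ is connected, then it is contained in $\overline{\mathcal F}$.

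*Proof.* The set $\overline{\mathcal F}\cap\{h>0\}$ is nonempty and closed in $\{h>0\}$. We show that it is open.

Let $p_n\in C_{T_n}$ converge to $p$, with $h(p)>0$. Put $\delta=h(p)/15$. There are at most seven coordinates and $d_\alpha\le2$. So for large $n$, the point $p_n$ has $T_n$-coordinate at least $\delta$ at some $\alpha_n\in T_n$.

In a fixed chart, $C_{T_n}$ lies in an orthant by (C2). Therefore $\delta\|g_{\alpha_n}\|_1\le\|p_n\|_1$, so only finitely many $\alpha_n$ occur. Pass to a subsequence with $\alpha_n=\alpha$.

Now use the chart $T$ of (11), in which $g_\alpha$ is a basis vector. We have $p_n-\delta g_\alpha\in C_{T_n}$, so $p^T_\alpha\ge\psi(\bar p)+\delta$. By continuity of $\psi$, $p$ is an interior point of the set (11). ∎

**Triads are good in both types.** Every cluster containing a triad $w$ is a flower. The link is a disjoint union of Kronecker quivers, with one extra isolated vertex for $X_6$. Its fan is dense, since the Kronecker fan misses only one ray.

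Mutation at $y_i$ sends $(r_w,\xi_i,\eta_i)$ to
$$\big(r_w+[\eta_i]_+,\ -\eta_i,\ \xi_i-2[-\eta_i]_+\big).$$
Checking both signs of $\eta_i$ shows that this preserves $r_w+\frac12(\xi_i+\eta_i)$ and the function $A(\xi_i,\eta_i)$ of (8). Mutation at $x_i$ is the inverse map. When $\xi_i,\eta_i\ge0$ we have $A=\frac12(\xi_i+\eta_i)$. So we may take
$$\psi=\sum_i\Big(A(\xi_i,\eta_i)-\tfrac12(\xi_i+\eta_i)\Big).$$
For $X_6$, use (4) to choose $T$ with $s=x_1$, and sum over $i=2,3$. The vertex $y_1$ can have been exchanged in $T'$ only if $\eta_1\le0$, and then its mutation does not change $r_w$.

**Belts are good in $X_6$.** By $(**)$, choose a flower with $\alpha=x_1$ and $s=y_1$. The link is the flower with two petals. It is a connected mutation-finite quiver of rank $5$, so it comes from a surface [FST1]. Yurikusa [Y] proved that the fan of a surface is dense unless the surface is closed with exactly one puncture. Such surfaces have rank $6g-3\neq5$, so the fan of the link is dense.

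With $s$ deleted, $\alpha$ is a sink, so $b_{\beta\alpha}\ge0$ for all $\beta$. We claim that $\mathbf c_\alpha$ remains the basis vector $\mathbf e_\alpha$ under mutations away from $\alpha$. Suppose this holds in $T'$. Then $b^{T'}_{k\alpha}=\mathbf c_k^\top B\,\mathbf e_\alpha$ is zero or has sign $\varepsilon_k$. So $[\varepsilon_kb^{T'}_{\alpha k}]_+=0$, and (C3) gives the induction step.

Hence $r^{T'}_\alpha=r^T_\alpha$ on $C_{T'}$. Their difference depends only on $\bar r$, so $\psi=0$ works.

**Density for $X_6$.** Identify $\mathcal X$ with $\mathcal{ML}$ by Theorem B(1), and put $h_s(L)=i(L,s)$. By Lemma 3, $h_s$ has the form required in Lemma 5.

Take Dehn–Thurston coordinates [PH] for a pants decomposition containing $s$. They identify $\mathcal{ML}$ with the product of three copies of
$$(\mathbb R_{\ge0}\times\mathbb R)\big/\big((0,t)\sim(0,-t)\big),$$
and $h_s$ is the first coordinate of one factor. So $\{h_s>0\}$ is connected and dense. Lemma 5 gives $\overline{\mathcal F}=\mathcal X$.

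**Belts are good in $X_7$.** The link of a belt $s$ has type $X_6$, so its fan is dense. If all coordinates of $r^{T'}$ other than $r_s^{T'}$ are nonnegative, Lemma 3 gives
$$r_s^{T'}=m(r)-h_s(\bar r).$$
Since $m(r)$ is $r_s^T$ plus a linear function of $\bar r$, this has the required form.

**Conclusion for $X_7$.** Apply Lemma 5 with $h=m$. It gives $\{m>0\}\subset\overline{\mathcal F}$. Since $m\ge0$ on every $C_T$, we obtain $\overline{\mathcal F}=\{m\ge0\}$. ∎
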